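# Connecting orbits for the Kuramoto–Sivashinsky PDE on the line: a reduction to $\mathcal C^0$ estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wilczak and Zgliczyński proved that the Kuramoto–Sivashinsky equation with $\nu=0.1212$ has infinitely many homoclinic and heteroclinic orbits to two periodic orbits. Their proof rests on rigorous integration of the variational equation. We show that a covering relation which survives a forcing of second order in the width of its enclosure satisfies a cone condition automatically. This gives a short derivation of their full theorem, with no variational equation, provided that two previously published covering relations survive such a forcing. This proviso requires a computation which has not been carried out, so the new proof is conditional.

## 1 Introduction

This note has two aims. The first is to obtain cone conditions for a Poincaré map of a dissipative PDE without differentiating the map. The second is to use this to shorten the proof of the main theorem of [WZ2].

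That theorem concerns the Kuramoto–Sivashinsky (KS) equation on odd periodic functions,
$$u_t=-\nu u_{xxxx}-u_{xx}+(u^2)_x,\qquad u(t,x)=-u(t,-x)=u(t,x+2\pi), \tag{1}$$
with $\nu=0.1212$. Its starting point is an earlier computer-assisted result.

**Theorem 1** [WZ1, Thm. 1]. *Equation (1) has two different periodic orbits $u^1,u^2$ and a compact invariant set $\mathcal A$ with the following property. Every sequence in $\{1,2\}^{\mathbb Z}$ is the order in which some full solution in $\mathcal A$ visits two disjoint sets placed at $u^1$ and $u^2$. For a periodic sequence the solution can be chosen periodic.*

A *connecting orbit from $u^i$ to $u^j$* is a non-periodic full solution with $\alpha$-limit set $u^i$ and $\omega$-limit set $u^j$. Two solutions are *geometrically different* if they are not time shifts of each other.

**Theorem 2** [WZ2, Thm. 2]. *For each $i,j\in\{1,2\}$, the set $\mathcal A$ contains a countably infinite family of geometrically different connecting orbits from $u^i$ to $u^j$. They converge to these periodic orbits in $L^2$ and in every $H^k$.*

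Theorem 1 follows from finitely many covering relations. Two of them, $N^1\Rightarrow N^1$ and $N^2\Rightarrow N^2$, produce $u^1$ and $u^2$. To reach Theorem 2, the paper [WZ2] adds a convergence theory for Galerkin projections of the variational equation [WZ3], a $\mathcal C^1$ integrator, and block estimates for derivatives of Poincaré maps. It then verifies six further covering relations with cone conditions. We replace all of this by one hypothesis about the two old relations.

**Theorem 3.** *Assume that*

**(R)** *the relations $N^1\Rightarrow N^1$ and $N^2\Rightarrow N^2$ of [WZ1] are robust in the sense of Definition 4.*

*Then the conclusion of Theorem 2 holds in full.*

Roughly, a relation is robust if its inequalities remain true when the equation is forced by a term of the order of the squared width of the enclosure. The idea of the proof is to magnify the difference of two solutions until it is as large as the h-set, and then to add it to and subtract it from the central solution. The two resulting curves solve the equation up to a second-order error. The covering inequalities apply to both, and their difference is the cone condition.

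**What is not achieved.** I have not verified (R), and it does not follow from the statements in [WZ1]. Theorem 3 is proved completely and uses nothing from [WZ2] or [WZ3], but this note falls short of an unconditional new proof of Theorem 2. One may quote the cone inequalities computed in [WZ2] in place of (R), see Remark 9, but they contain the main difficulty of that paper. The Appendix shows that the covering relations alone cannot suffice, even for analytic maps.

The closest earlier work is the following.

- The scheme "covering relations plus cone conditions give connecting orbits" is that of [KWZ, W, WZ2]. Section 2 contains versions of known arguments: stretching along paths [KY, PZ], sector conditions [M], and Lyapunov functions of pairs of points [L, KWZ].
- Pilyugin and Tikhomirov [PT] derive hyperbolicity from Lipschitz shadowing by turning rescaled solutions of linear equations into pseudotrajectories. Section 4 is in the same spirit. I have not seen its statement for covering relations elsewhere.
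- Arioli and Koch [AK] computed derivative bounds for the KS equation at another parameter value. Banaśkiewicz [B] obtains derivative bounds for other PDEs by applying a $\mathcal C^0$ integrator to the variational system. Cadiot [C] validates a homoclinic orbit of the Navier–Stokes equations by a Newton–Kantorovich argument. All three work with the linearized equation.

Section 2 collects the geometric tools. Section 3 proves Theorem 3, using the passage from robustness to the cone condition, which is established in Section 4.

## 2 Geometric tools: covering relations and rigid loops

### 2.1 Covering relations

All topological notions refer to the norm of $l_2$. We need only affine h-sets with one exit direction.

**Definition 1.** An *h-set* is a set
$$N=\{c+xe+y:\ |x|\le1,\ y\in T\}\subset l_2,$$
where $T$ is compact, convex and symmetric about $0$, and $e\notin\operatorname{span}T$. Its *faces* $N^\pm$ are given by $x=\pm1$. We write $|y|$ for the Minkowski functional of $T$ and put $\|xe+y\|_N=\max(|x|,|y|)$.

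Thus $N$ is the closed unit ball of $\|\cdot\|_N$ about $c$. Since $T$ is compact, the coordinate $x$ is continuous on the cylinder $c+\mathbb Re+T$.

**Definition 2.** We write $N\overset{f}{\Rightarrow}M$ if $f$ maps $N$ continuously into the cylinder of $M$, and the $x$-coordinate of $f$ is greater than $1$ on one face of $N$ and less than $-1$ on the other.

The homotopy definition of [WZ1] implies this one. There the homotopy stays in the cylinder of $M$, keeps the faces of $N$ outside $M$, and ends at a linear map. By connectedness, the two faces are therefore sent to opposite sides of $M$.

A *trajectory* of a chain $N_n\overset{f_n}{\Rightarrow}N_{n+1}$, $n\in\mathbb Z$, is a sequence $z_n\in N_n$ with $f_n(z_n)=z_{n+1}$.

**Lemma 4.** *Every chain has a trajectory.*

**Proof:** Let $\gamma$ be a path in $N_n$ joining its faces. The $x$-coordinate of $f_n\circ\gamma$ takes values below $-1$ and above $1$. So on some subinterval $f_n\circ\gamma$ is a path in $N_{n+1}$ joining its faces.

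Start with the segment $c+[-1,1]e$ in $N_{-k}$ and repeat this step. It follows that the set of sequences in $\prod_n N_n$ with $f_n(z_n)=z_{n+1}$ for $|n|\le k$ is nonempty. These sets are compact and decrease with $k$, so they have a common point. ∎

### 2.2 Cone conditions

Call a loop $N_0\Rightarrow\dots\Rightarrow N_p=N_0$ *rigid* if its periodic repetition has only one trajectory. That trajectory equals its own shift by $p$, so it is periodic.

**Lemma 5.** *Let $N\overset{f}{\Rightarrow}N$ and $0\le\kappa<1<\rho$. For $z,z'\in N$ write $z-z'=xe+y$ and $f(z)-f(z')=\bar xe+\bar y$. Assume that for all $z,z'$*
$$|\bar y|\le\kappa\max(|x|,|y|),\qquad\text{and}\qquad |\bar x|\ge\rho|x|\ \text{ if }\ |x|\ge|y|. \tag{2}$$
*Then the loop $N\Rightarrow N$ is rigid.*

**Proof:** Let $x_ne+y_n$ be the difference of two trajectories, and put $D=\sup_n\max(|x_n|,|y_n|)\le2$. By (2), $|y_n|\le\kappa D$ for all $n$. Moreover, either $|x_n|<|y_n|\le\kappa D$, or $|x_n|\le|x_{n+1}|/\rho\le D/\rho$. Hence $D\le\max(\kappa,1/\rho)D$, and $D=0$. ∎

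The next lemma treats the cone condition used in [WZ2]. It is needed only for Remark 9.

**Lemma 6.** *A loop is rigid if there are continuous functions $Q_0,\dots,Q_p=Q_0$, vanishing at $0$, such that*
$$Q_{n+1}(f_n(z)-f_n(z'))>Q_n(z-z')\qquad\text{for }z\ne z'\text{ in }N_n,\quad 0\le n<p. \tag{3}$$

**Proof:** Consider $V=Q_0(z_0-z_0')$ on the compact set of pairs of trajectories. The shift by $p$ is a bijection of this set. It does not decrease $V$, and it increases $V$ strictly unless $z_0=z_0'$.

At a maximum of $V$ we therefore have $z_0=z_0'$. At a minimum we have $z_{-p}=z'_{-p}$, and so again $z_0=z_0'$. Thus $V\equiv0$, which forces $z_0=z_0'$ for every pair. Applying this to the shifted pairs shows that the two trajectories coincide. ∎

## 3 Results about the KS equation

### 3.1 Fourier coordinates and the known covering relations

For $u=-2\sum_{k\ge1}a_k\sin kx$, equation (1) reads $a'=F(a)=La+B(a,a)$, where
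$$(La)_k=k^2(1-\nu k^2)a_k,\qquad B_k(a,b)=-k\sum_{n=1}^{k-1}a_nb_{k-n}+k\sum_{n\ge1}(a_nb_{n+k}+b_na_{n+k}).$$
Let $\varphi$ be the continuous semiflow it generates on $l_2$. Put $q=3/2$ and
$$W_{q,S}=\{a:\ |a_k|\le Sq^{-k}\text{ for all }k\},\qquad l_{2,q}=\bigcup_{S>0}W_{q,S}.$$
On $W_{q,S}$ the tails are uniformly small in every $H^k$. Hence the $L^2$ and $H^k$ topologies agree there.

The following published $\mathcal C^0$ result underlies Theorem 1.

**Lemma 7** [WZ1, Lemma 10 and Appendix A]. *There are pairwise disjoint h-sets $N^1$, $N^2$ and $N^n_{1\to2}$, $N^n_{2\to1}$, $n=0,\dots,10$, each lying in an affine hyperplane, such that*
$$N^1\Rightarrow N^1\Rightarrow N^0_{1\to2}\Rightarrow\dots\Rightarrow N^{10}_{1\to2}\Rightarrow N^2,$$
$$N^2\Rightarrow N^2\Rightarrow N^0_{2\to1}\Rightarrow\dots\Rightarrow N^{10}_{2\to1}\Rightarrow N^1.$$
*Each arrow is a Poincaré map $f(z)=\varphi(\tau(z),z)$ into the hyperplane of the target, with a continuous flight time $\tau>0$. All arcs $\varphi([0,\tau(z)],z)$ lie in one set $W_{q,S}$.*

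These arrows form a graph with a loop at $N^1$, a loop at $N^2$, and a path in each direction between them. By Lemma 4, every bi-infinite walk in the graph has a trajectory. The flight times are bounded away from zero, so the arcs of a trajectory join into a full solution of (1).

The set $\mathcal A$ is the union of these solutions. Let $\Gamma^j\subset\mathcal A$ be the union of those whose walk stays in the loop at $N^j$. It is invariant. It is also compact, being a continuous image of the product of $[0,1]$ with the compact set of trajectories of the loop. The orbit $u^j$ is obtained in [WZ1] from this loop, so $u^j\subset\Gamma^j$.

### 3.2 Proof of Theorem 3

**Lemma 8.** *If both loops are rigid, then the conclusion of Theorem 2 holds.*

**Proof:** We begin with an observation which does not use rigidity.

$(*)$ *For each $\delta>0$ there is $n$ with the following property. If a solution makes $2n+1$ consecutive turns of the loop at $N^j$, then during the middle turn it stays within $\delta$ of $\Gamma^j$.*

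Otherwise, take a counterexample for each $n$, indexed so that the middle turn starts at $0$. A diagonal subsequence converges termwise to a trajectory of the loop. By continuity of $\varphi$ and $\tau$, the middle arcs converge to an arc in $\Gamma^j$. This is a contradiction.

By rigidity, $\Gamma^j=u^j$. The periodic orbits $u^1$ and $u^2$ are different, so they are at a positive distance from each other.

Fix $i,j$. For $n\ge1$, let $\gamma_n$ be a solution in $\mathcal A$ whose walk makes, in this order,

- infinitely many turns at $N^i$,
- $2n+1$ turns at $N^{3-i}$,
- $2n+1$ turns at $N^{3-j}$,
- infinitely many turns at $N^j$,

with the connecting paths inserted where needed.

*Limit sets.* By $(*)$, $\gamma_n(t)$ approaches $u^i$ as $t\to-\infty$ and $u^j$ as $t\to+\infty$. Its limit sets are nonempty and invariant, so they are the whole orbits $u^i$ and $u^j$. Since $\mathcal A\subset W_{q,S}$, the convergence holds in every $H^k$.

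*Non-periodicity.* Again by $(*)$, there are times $t_n<t_n'$ with
$$\operatorname{dist}(\gamma_n(t_n),u^{3-i})\to0,\qquad \operatorname{dist}(\gamma_n(t'_n),u^{3-j})\to0. \tag{4}$$
A periodic $\gamma_n$ would lie in its $\alpha$-limit set $u^i$. For large $n$ this is excluded by (4).

*Infinitely many orbits.* Suppose that infinitely many $\gamma_n$ are time shifts of one solution $\gamma$. After shifting the times, (4) holds along a subsequence with $\gamma$ in place of $\gamma_n$.

The $t_n$ are bounded below, because $\gamma$ tends to $u^i$ in the past. The $t'_n$ are bounded above, because $\gamma$ tends to $u^j$ in the future. Since $t_n<t_n'$, the $t_n'$ have a finite limit point $t'$, and $\gamma(t')\in u^{3-j}$. Then $\gamma$ stays on $u^{3-j}$ after time $t'$, although it tends to $u^j$. This contradiction shows that the $\gamma_n$ represent infinitely many geometrically different orbits. ∎

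**Proof of Theorem 3:** By (R) and Theorem 10 below, the maps of both loops satisfy (2). By Lemma 5 both loops are rigid, and Lemma 8 applies. ∎

**Remark 9.** In [WZ2, Section 3.2] the two returns are subdivided into loops $N^1\Rightarrow M\Rightarrow N^1$ and $N^2\Rightarrow K_1\Rightarrow K_2\Rightarrow K_3\Rightarrow N^2$, and (3) is verified for them by a $\mathcal C^1$ computation. The proof of Lemma 8 does not depend on the length of the loops. So Lemmas 6 and 8 recover Theorem 2 from that computation, without (R). This is the argument of [WZ2] with its geometric part written out, and is not an independent proof.

## 4 Pseudo-orbits in place of variational equations

Let $N\subset l_{2,q}$ be an h-set with centre $c$, contained in an affine hyperplane $\Theta$. Let $N\overset{f}{\Rightarrow}N$, where $f(z)=\varphi(\tau(z),z)\in\Theta$.

### 4.1 Robust covering relations

We make the flight time a coordinate, so that all arcs are parametrized by $[0,1]$. Put $X=\mathbb R\times l_{2,q}$. A point $p=(\tau,a)$ has coordinates $p_0=\tau$ and $p_k=a_k$ for $k\ge1$. For $z\in N$, the curve
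$$U_z(s)=\big(\tau(z),\ \varphi(s\tau(z),z)\big),\qquad 0\le s\le1,$$
solves $U'=G(U)$ coordinatewise, where $G(\tau,a)=(0,\tau F(a))$.

Each $G_k$ is a polynomial on every finite-dimensional subspace of $X$, and we differentiate only within such subspaces. For $h=(\eta,b)$, $\tilde h=(\tilde\eta,\tilde b)$ and $k\ge1$,
$$D^2G_k(\tau,a)(h,\tilde h)=\eta\,\big(L\tilde b+2B(a,\tilde b)\big)_k+\tilde\eta\,\big(Lb+2B(a,b)\big)_k+2\tau B_k(b,\tilde b).$$

A *tube* is a family of boxes $m(s)+R(s)$, $s\in[0,1]$, where
$$R(s)=\{h:\ |h_k|\le r_k(s)\text{ for all }k\ge0\},\qquad m(s),r(s)\in X,\quad r_k(s)\ge0.$$
Its *tolerances* are the finite numbers
$$\varepsilon_k(s)=8\sup\big\{|D^2G_k(p)(h,\tilde h)|:\ p\in m(s)+3R(s),\ \ h,\tilde h\in R(s)\big\}. \tag{5}$$
They are of second order in the radii, and $\varepsilon_0=0$.

**Definition 3.** A *pseudo-orbit* of the tube is a curve $U:[0,1]\to X$ with $\mathcal C^1$ coordinates such that $U(0)\in\mathbb R\times N$, $U(1)\in\mathbb R\times\Theta$, and
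$$U(s)\in m(s)+3R(s),\qquad |U_k'(s)-G_k(U(s))|\le\varepsilon_k(s)\qquad\text{for all }s,k.$$
Its *start* and *end* are the $l_{2,q}$-components of $U(0)$ and $U(1)$.

**Definition 4.** The relation $N\overset{f}{\Rightarrow}N$ is *robust* if there are a tube, a sign $\sigma$ and constants $0\le\kappa<1<\rho$ such that:

- **[R1]** all curves $U_z$, $z\in N$, and all pseudo-orbits lie in $m(s)+R(s)$ for every $s$;
- **[R2]** every pseudo-orbit ends at a point $c+xe+y$ with $|y|\le\kappa$;
- **[R3]** if it starts in $N^\pm$, then this point satisfies $\pm\sigma x\ge\rho$.

Condition [R1] says that the tube is an enclosure for the forced equation. Conditions [R2] and [R3] are the covering inequalities for that equation.

### 4.2 Robustness implies the cone condition

**Theorem 10.** *A robust covering relation satisfies (2), with the same $\kappa$ and $\rho$.*

**Proof:** Fix $z\ne z'$ in $N$. Put $d=U_z-U_{z'}$ and $\lambda_*=1/\|z-z'\|_N$, so that $\frac12\le\lambda_*<\infty$. Call $\lambda\in(0,\lambda_*]$ *admissible* if $\lambda d(s)\in2R(s)$ for all $s$. We omit the argument $s$ below.

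*Step 1. If $\lambda$ is admissible, then $U^\pm=U_c\pm\lambda d$ are pseudo-orbits.*

They start at $c\pm\lambda(z-z')\in N$ and end at $f(c)\pm\lambda(f(z)-f(z'))\in\Theta$. By [R1] and admissibility, they lie in $m+3R$.

To estimate the error, put $w=\pm\lambda d$. For $\theta\in[0,1]$, let $p_\theta=U_{z'}+\theta d$ and $\tilde p_\theta=U_c+\theta w$. Then
$$w_k'=\pm\lambda\big(G_k(U_z)-G_k(U_{z'})\big)=\int_0^1DG_k(p_\theta)\,w\,d\theta,$$
$$G_k(U_c+w)-G_k(U_c)=\int_0^1DG_k(\tilde p_\theta)\,w\,d\theta.$$
Since $U_c'=G(U_c)$, subtraction gives
$$(U^\pm_k)'-G_k(U^\pm)=\int_0^1\big(DG_k(p_\theta)-DG_k(\tilde p_\theta)\big)\,w\,d\theta.$$
Here $p_\theta\in m+R$ and $\tilde p_\theta\in m+3R$. So the segment between them lies in $m+3R$, and $p_\theta-\tilde p_\theta\in4R$. Also $w\in2R$. By the mean value theorem and (5), the integrand has modulus at most $\varepsilon_k$.

*Step 2. The number $\lambda_*$ is admissible.*

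By [R1], $d\in2R$, so $\frac12$ is admissible. If $\lambda$ is admissible, Step 1 and [R1] give $U^\pm\in m+R$. Hence $2\lambda d=U^+-U^-\in2R$, and $\min(2\lambda,\lambda_*)$ is admissible too. Finitely many such steps reach $\lambda_*$.

*Step 3. The inequalities.*

Take $\lambda=\lambda_*$, and let $U^\pm$ end at $c+x^\pm e+y^\pm$. In the notation of Lemma 5,
$$x^+-x^-=2\lambda_*\bar x,\qquad y^+-y^-=2\lambda_*\bar y.$$
By [R2], $|\bar y|\le\kappa/\lambda_*=\kappa\max(|x|,|y|)$.

If $|x|\ge|y|$, then $\lambda_*|x|=1$, so $U^+$ and $U^-$ start on opposite faces of $N$. By [R3], $|x^+-x^-|\ge2\rho$. This says that $|\bar x|\ge\rho|x|$. ∎

### 4.3 What remains to be computed

To verify (R), one has to enclose the solutions of the differential inclusion $|U_k'-G_k(U)|\le\varepsilon_k$ over one return from $N^1$ and one return from $N^2$. This is a $\mathcal C^0$ problem, of the type for which the methods of [KZ, Z] were developed.

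The following reason to expect success is only heuristic. Near a hyperbolic orbit, a suitably shaped h-set of size $\delta$ covers itself with margins of order $\delta$, while the tolerances (5) are of order $\delta^2$. The chains in [WZ1] begin at distances of about $2\cdot10^{-6}$ from the periodic points, which suggests that $\delta$ is small. The constants in this comparison depend on the flow along $u^1$ and $u^2$, and I have no rigorous bounds for them.

## Appendix. Why the covering relations alone are not enough

In the graph of Lemma 7, replace each h-set by a copy of $[-1,1]\times\{\zeta\in\mathbb C:|\zeta|\le1\}$. Put the map $f$ on the two loops and the map $g$ on all other arrows, where
$$f(x,\zeta)=\Big(2x,\ \frac{2e^{\mathrm i}\zeta}{\sqrt{1+8|\zeta|^2}}\Big),\qquad g(x,\zeta)=\Big(2x,\ \frac12+\frac\zeta4\Big).$$
Both maps are injective and real analytic. Both double $x$ and send the disc into $\{|\zeta|\le3/4\}$, so all the covering relations hold.

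The map $f$ acts on $t=|\zeta|^2$ by $t\mapsto4t/(1+8t)$, and the iterates of every $t>0$ tend to $3/8$. It also rotates $\zeta$ by one radian. Hence the origin is its only periodic point, and a trajectory with $\zeta\ne0$ never tends to it under $f$.

After an application of $g$ we always have $\zeta\neq0$. A trajectory which never uses $g$ has $x\equiv0$, and it tends forward to the origin only if it is constant. Thus there are no connecting orbits to the periodic orbit of either loop. Any proof of Theorem 2 must therefore use more about the KS equation than these covering relations and the analyticity and injectivity of the maps.
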